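\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cH{{\mathcal H}}
\newcommand\AS{{\mathfrak S}}
\newcommand\bm{{\mathbf m}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\ov{\overline}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The frequency problem for infinite reduced words]
{Divided differences and the frequency problem for infinite reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E16; Secondary 14N15, 60C05, 60J50}

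\begin{abstract}
We apply divided difference operators to construct ergodic central
measures on the infinite reduced words of the symmetric group of the
integers. On Young's lattice such measures are classified by their
frequencies. We prove that this fails for the full weak order, even when
the frequencies are positive, distinct, and of sum one: a single sequence
of frequencies is shared by a Hilbert cube of ergodic central measures.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $W$ be the group of permutations of $\Z$ which move only finitely
many integers, with simple transpositions $s_i=(i,i+1)$ and length
function $\ell$. An {\em infinite reduced word} is a sequence of integers
$(a_1,a_2,\ldots)$ such that
\[
w_n:=s_{a_n}\cdots s_{a_1}
\]
has length $n$ for every $n$. These words are the infinite paths from the
identity in the Hasse diagram of the left weak order. A probability
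measure on them is {\em central} if the probability of an initial segment
$(a_1,\ldots,a_n)$ depends only on $w_n$. It is {\em ergodic} if it is an
extreme point of the set of central measures. The purpose of this article
is to decide whether the ergodic central measures are determined by their
frequencies.

As in the theory of random sorting networks \cite{AHRV}, we view $w_n(i)$
as the position at time $n$ of a particle which starts at $i$. Each letter
exchanges two neighboring particles, and no two particles are exchanged
twice. The pairs exchanged up to time $n$ form the set
\[
\Inv(w_n):=\{(i,j)\ |\ i<j \ \text{ and } \ w_n(i)>w_n(j)\}.
\]
The {\em frequencies} of a word are the speeds $\lim_n w_n(i)/n$ of its
particles.

The words for which every $w_n$ has its only descent at $0$ are the
infinite standard Young tableaux. In this case the speeds are, up to sign,
the growth rates of the rows and columns. Thoma's theorem \cite{Th}, as
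interpreted by Vershik and Kerov \cite{VK}, states that they determine an
ergodic central measure. Vershik \cite{V1} put forward the general problem
of describing the central measures on a graded graph, and the
classification by frequencies has since been extended in several
directions. Vershik \cite{V2} proved it for the one-dimensional measures
on the lattice of finite ideals of $\Z_+^d$, and Vershik and Petrov
\cite{VP} treated continuous graphs in the case of distinct frequencies.
For the weak order on the Grassmannian elements of an affine symmetric
group, the ergodic central measures were classified by Lecouvey and
Tarrago \cite{LT}.

For $W$ itself, the most favorable case is that in which the speeds are
positive, distinct, and of sum one. The speeds then account for all but
$o(n)$ of the first $n$ letters, so that no room is left for a component
of Plancherel type. They also determine which pairs of particles are ever
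exchanged. Our main result shows that even so, they do not determine the
measure. Let $Q:=[-1,1]^{\N}$ be the Hilbert cube, and give the set of
central measures the topology of convergence on cylinder sets.

\begin{thm}
\label{mainthm}
There exist distinct positive numbers $v_i$, $i\in\Z$, with
$\sum_i v_i=1$, and a continuous injective map $t\mapsto\PP_t$ from $Q$ to
the set of ergodic central measures, such that for every $t\in Q$ and
$i\in\Z$ we have
\[
\lim_{n\to\infty}\frac{w_n(i)}{n}=v_i
\qquad \PP_t\text{-almost surely}.
\]
\end{thm}

Since $Q$ does not embed in any $\R^d$, the classification cannot be
repaired by adding finitely many continuous parameters to the speeds. Nor
does it help to record the frequencies of arbitrary sets of inversions,
for these are also independent of $t$ (Corollary \ref{freqcor}).

To prove Theorem \ref{mainthm}, we encode a central measure by a power
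series, in such a way that conditioning on the first letter becomes a
divided difference. The main tool is a limit theorem for the series
obtained by applying divided differences to an exponential (Proposition
\ref{limit}). It shows that two long blocks of distant particles translate
the parameters of the nearby ones. Several such translations in succession
{\em amplify} a small change in the distant parameters. Repeating this on
infinitely many scales, we produce an influence from infinity which
changes the measure and leaves all the speeds fixed.

The argument depends on the back stable Schubert polynomials of Lam, Lee,
and Shimozono \cite{LLS} and on the nilCoxeter identities of Fomin and
Stanley \cite{FS}. The use of entire functions in this subject goes back
to Edrei \cite{E} and Thoma \cite{Th}. The principle that ergodicity
survives a sufficiently rapid limit is familiar from the work of Anosov
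and Katok \cite{AK}.

In Section \ref{prelim} we translate central measures into power series,
exhibit a family of ergodic ones, and compute speeds. Section \ref{demsec}
is devoted to the limit theorem. Section \ref{proofsec} contains the
construction of the measures $\PP_t$, and ends with the questions that
remain open.

\section{Divided difference operators on positive series}
\label{prelim}

\subsection{Positive series}

We work in the ring of all formal real linear combinations of monomials in
the variables $x_i$, $i\in\Z$. Write $[\bm]F$ for the coefficient of the
monomial $\bm$ in $F$, and $F(0)$ for the constant term. If $F(0)\neq 0$,
let $\ov{F}:=F/F(0)$. The {\em truncation} $F^{[q]}$ is obtained by
setting $x_i=0$ for all $i>q$. Convergence is always coefficientwise. It
is given by the metric
\[
\dist(F,G):=\sum_{n\geq 1}2^{-n}\min\bigl(1,|[\bm_n](F-G)|\bigr),
\]
where $\bm_1,\bm_2,\ldots$ lists the monomials. Truncation does not
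increase distances.

The divided differences $\partial_iF:=(F-s_iF)/(x_i-x_{i+1})$ are
continuous operators, which satisfy $\partial_i^2=0$ and the braid
relations. If $w=s_{a_n}\cdots s_{a_1}$ is reduced, we set
$\partial_w:=\partial_{a_n}\cdots\partial_{a_1}$. The back stable Schubert
polynomial of $w$ is
\begin{equation}
\label{bjs}
\AS_w:=\sum x_{i_1}\cdots x_{i_n},
\end{equation}
summed over all reduced expressions $w=s_{a_n}\cdots s_{a_1}$ and all
integers $i_1\geq\cdots\geq i_n$ such that $i_k\leq a_k$, and
$i_k>i_{k+1}$ whenever $a_k>a_{k+1}$; see \cite{BJS} and
\cite[\S 3]{LLS}. For example, $\sigma_k:=\AS_{s_k}=\sum_{i\leq k}x_i$. We
call $i$ a {\em descent} of $w$ if $w(i)>w(i+1)$. Three known facts will be
used.

\begin{itemize}
\item[(S1)] $\partial_i\AS_w=\AS_{ws_i}$ if $i$ is a descent of $w$, and
$\partial_i\AS_w=0$ otherwise.
\item[(S2)] The products $\AS_u\AS_v$ and the truncations $\AS_u^{[q]}$
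are finite nonnegative linear combinations of the $\AS_w$.
\item[(S3)] If $w=u\cdot(i,j)$, $\ell(w)=\ell(u)+1$, and $i\leq k<j$, then
$\AS_w$ occurs in $\sigma_k\AS_u$ (Monk's rule).
\end{itemize}

\noindent
For ordinary Schubert polynomials, see \cite{M, BS}. The $\AS_w$ form a
basis of a ring which is closed under truncation \cite[\S 3]{LLS}, and the
back stable statements follow by shifting all indices far to the right and
setting $x_i=0$ for $i\leq 0$.

\begin{defn}
A series $F$ is {\em positive} if it is a convergent sum
$\sum_w f(w)\AS_w$ with all $f(w)\geq 0$. We call $f$ the {\em coefficient
function} of $F$. A positive series has {\em type} $\Omega$, where
$\Omega\in\R[[z]]$ and $\Omega(0)=1$, if for some $p$ it equals
$\prod_{i\leq p}\Omega(x_i)$ times a series in the $x_i$ with $i>p$.
\end{defn}

By (S1) we have $f(w)=\partial_wF(0)$. Positivity is preserved by
products, truncations, and divided differences, and the latter also
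preserve the type. The basic examples are $\exp(\be\sigma_k)$ for
$\be\geq 0$, and
\[
H_k(\al):=\prod_{i\leq k}(1-\al x_i)^{-1}
=\sum_{m\geq 0}\al^m\,\AS_{s_{k+m-1}\cdots s_k}
\ \ \ \text{for} \ \ \al\geq 0.
\]

Define operators $U_i$ on functions on $W$ by setting $(U_if)(w):=f(s_iw)$
if $\ell(s_iw)>\ell(w)$, and $(U_if)(w):=0$ otherwise. Let
$V_m:=\sum_{a_1<\cdots<a_m}U_{a_1}\cdots U_{a_m}$ and
$A(z):=\sum_{m\geq 0} V_mz^m$. The $V_m$ commute with each other
\cite{FS}. We also put
\[
A_j(z):=(1+zU_j)(1+zU_{j+1})\cdots \ \ \ \text{and} \ \ \
B_j(z):=(1+zU_{j-1})(1+zU_{j-2})\cdots.
\]
Since $U_i^2=0$, we have
\begin{equation}
\label{ABeq}
A_j(z)=B_j(-z)A(z).
\end{equation}
If $F$ is positive and the monomial $\bm$ involves only variables $x_i$
with $i>j$, then (\ref{bjs}) gives
\begin{equation}
\label{coefeq}
\sum_{n\geq 0}z^n\,[\bm x_j^n]F=\sum_w\bigl([\bm]\AS_w\bigr)\,(A_j(z)f)(w).
\end{equation}

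\begin{lemma}
\label{eigen}
Let $F$ be positive, and symmetric in the $x_i$ with $i\leq p$ for some
$p$. Then $V_mf=\omega f$ if and only if, for every monomial $\bm$, we
have $[\bm x_j^m]F=\omega\,[\bm]F$ for all $j\ll 0$. In particular, if $F$
has type $\Omega$, then $A(z)f=\Omega(z)f$.
\end{lemma}
\begin{proof}
The coefficient $[\bm x_j^m]F$ is independent of $j$ for $j\ll 0$. Letting
$j\to-\infty$ in (\ref{coefeq}) proves that the condition is necessary.
Conversely, the condition passes from $F$ to $\partial_wF$. Applying
(\ref{coefeq}) to $\partial_wF$ with $\bm=1$ and letting $j\to-\infty$, we
obtain $(V_mf)(w)=\omega f(w)$.
\end{proof}

\subsection{Harmonic series}
\label{harm}

A positive series $F$ is {\em harmonic of rate} $\rho>0$ if $V_1f=\rho f$.
If $F\neq 0$, then $F(0)>0$, and there is a central measure $\PP_F$ which
gives probability $\rho^{-n}f(w_n)/F(0)$ to the reduced initial segment
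$(a_1,\ldots,a_n)$. By (\ref{bjs}), each coefficient of $\ov{F}$ in degree
$n$ is $\rho^n$ times the probability of a fixed set of such segments. It
follows that central measures correspond bijectively to harmonic series of
rate $1$ with constant term $1$.

Every central measure has a unique decomposition into ergodic ones. The
ergodic measures are those for which the sequence $(w_n)$ has a trivial
tail $\sigma$-algebra, and any two of them are equal or mutually singular
\cite{D}. We call $F$ {\em ergodic} if $\PP_F$ is. This means that if $G$
and $F-G$ are both harmonic of rate $\rho$, then $G$ is a multiple of $F$.
We say that particle $i$ has {\em speed $v$ for $F$} if
$\rho\,w_n(i)/n\to v$ almost surely under $\PP_F$.

\begin{lemma}
\label{condition}
Let $F$ be harmonic, and suppose that $\partial_uF\neq 0$.

{\em (a)} If particle $i$ has speed $v$ for $F$, then particle $u(i)$ has
speed $v$ for $\partial_uF$.

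{\em (b)} If $F$ is ergodic, then so is $\partial_uF$. If $G$ is also
ergodic and $\PP_{\partial_uG}=\PP_{\partial_uF}$, then $\PP_G=\PP_F$.
\end{lemma}
\begin{proof}
The series $\partial_uF$ is harmonic of the same rate as $F$. With
$n=\ell(u)$, the measure $\PP_{\partial_uF}$ is the law of
$(a_{n+1},a_{n+2},\ldots)$ under $\PP_F$, given that $w_n=u$. This proves
(a), and shows that triviality of the tail is inherited. In the last
assertion, $\PP_F$ and $\PP_G$ are not mutually singular, hence are equal.
\end{proof}

For $q\geq 0$, let $\cH_q$ be the set of harmonic series $F$ of rate $1$
which are symmetric in the $x_i$ with $i\leq 0$, and satisfy $F=F^{[q]}$
and $F(0)\leq 1$. Their coefficient functions take values in $[0,1]$ and
are supported on permutations with all descents in $[0,q]$. There are
finitely many such permutations of each length, so $\cH_q$ is compact. By
(S2) and Lemma \ref{eigen}, if $F$ satisfies all of these conditions
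except possibly $F=F^{[q]}$, then $F^{[q]}\in\cH_q$.

\subsection{A family of ergodic series}

\begin{prop}
\label{ergodic}
Suppose that $\al_1>\cdots>\al_R>0$, that $k_1\leq\cdots\leq k_R\leq b$,
that $\ga\geq y_{b+1}\geq\cdots\geq y_q\geq 0$, and that
$\ga+\sum_i\al_i=1$. Then the series
\[
F:=\prod_{i=1}^RH_{k_i}(\al_i)\cdot
\exp\Bigl(\ga\sigma_b+\sum_{j=b+1}^qy_jx_j\Bigr)
\]
is harmonic of rate $1$ and ergodic.
\end{prop}
\begin{proof}
The exponent is a nonnegative combination of the $\sigma_k$, so $F$ is
positive. Its type is $\Omega(z)=e^{\ga z}\prod_i(1-\al_iz)^{-1}$, and
Lemma \ref{eigen} shows that it is harmonic. We have
$F=\prod_j\psi_j(x_j)$, where
\[
\psi_j(z):=\begin{cases}
e^{\ga z}\prod_{i\,:\,k_i\geq j}(1-\al_iz)^{-1} & \text{if $j\leq b$},\\
e^{y_jz} & \text{if $j>b$},
\end{cases}
\]
and $y_j:=0$ for $j>q$. Assume that $G$ and $F-G$ are harmonic of rate
$1$, and let $g$ be the coefficient function of $G$.

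We first show that $A(z)g=\Omega(z)g$. Let $f=\int e\,d\pi(e)$ be the
ergodic decomposition, where each $e$ takes the value $1$ at the identity.
The function $V_me$ is fixed by $V_1$ and is at most $V_1^me=e$, so
$V_me=\omega_m(e)\,e$ for a scalar $\omega_m(e)$. Write
$\Omega=\sum\omega_mz^m$. Evaluating $V_mf$ and $V_m^2f$ at the identity
gives
\[
\int\omega_m(e)\,d\pi=\omega_m \ \ \ \text{and} \ \ \
\int\omega_m(e)^2\,d\pi=\omega_m^2.
\]
Hence $\omega_m(e)=\omega_m$ almost everywhere. The measure which
represents $g$ is at most $\pi$, and the claim follows.

Fix $j$ and a monomial $\bm$ in the $x_i$ with $i>j$, and put $C:=[\bm]F$
and $\varphi(z):=\sum_nz^n[\bm x_j^n]G$. We will prove that
$\varphi=\varphi(0)\psi_j$. This gives $G=G(0)F$, by induction on the
number of variables in a monomial. Equations (\ref{ABeq}) and
(\ref{coefeq}) yield
\[
\varphi(-z)/\Omega(-z)=\sum_w\bigl([\bm]\AS_w\bigr)\,(B_j(z)g)(w),
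\]
and this series has nonnegative coefficients. The same reasoning applies
to $F-G$. We thus have the coefficientwise inequalities
\begin{equation}
\label{twobounds}
0\leq\varphi(z)\leq C\psi_j(z) \ \ \ \text{and} \ \ \
0\leq\frac{\varphi(-z)}{\Omega(-z)}\leq C\,\frac{\psi_j(-z)}{\Omega(-z)}.
\end{equation}

\medskip
\noindent
{\bf Case 1.} $j\leq b$.

\medskip
Let $s$ be the number of indices $i$ with $k_i<j$. The second inequality
shows that $\varphi/\Omega$ is a polynomial of degree at most $s$. By the
first, $\varphi$ is holomorphic for $|z|<1/\al_{s+1}$, or everywhere if
$s=R$. Therefore $\varphi/\Omega$ vanishes at $1/\al_1,\ldots,1/\al_s$,
and so $\varphi=\varphi(0)\psi_j$.

\medskip
\noindent
{\bf Case 2.} $j>b$.

\medskip
The function $\chi(z):=\varphi(z)e^{-y_jz}$ is entire. The two
inequalities in (\ref{twobounds}) give, for $r\geq 0$,
\[
|\chi(re^{i\theta})|\leq Ce^{y_jr(1-\cos\theta)} \ \ \ \text{and} \ \ \
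|\chi(-r)|\leq C.
\]
Fix $\theta\in(0,\pi)$ and let $\tau:=y_j\tan(\theta/2)$. The function
$\chi(z)e^{i\tau z}$ is of exponential type, and is bounded by $C$ on the
rays $\arg z=\theta$ and $\arg z=\pi$. The sector between them has opening
less than $\pi$, so the bound holds in the whole sector, by the
Phragm\'en--Lindel\"of principle. Letting $\theta\to 0$, we see that
$|\chi|\leq C$ in the upper half plane. As $\chi$ has real coefficients,
it is bounded, and hence constant.
\end{proof}

\subsection{The speeds of the particles}

\begin{lemma}
\label{insert}
Let $K$ be a positive series of type $\Omega$, with $K(0)=1$ and
$\rho:=\Omega'(0)>0$, which is symmetric in the $x_i$ with $i\leq k$.
Suppose that $\al>0$ and $\Omega(1/\al)<\infty$, and let $F:=H_k(\al)K$.
Then particle $k$ has speed $\al$ for $F$. If particle $i$ has speed $v$
for $K$, then particle $i'$ has speed $v$ for $F$, where $i':=i-1$ if
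$i\leq k$, and $i':=i$ if $i>k$.
\end{lemma}
\begin{proof}
Write $H_p$ for $H_p(\al)$. For $r\in\Z$ and a series $G$ of type
$\Omega$, define
\[
T_rG:=\al^{p-r}\,\partial_{r-1}\cdots\partial_p(H_pG),
\]
where $p\leq r$ is such that $G$ is symmetric in the $x_i$ with $i\leq p$.
Since $\partial_pH_p=\al H_{p+1}$, the choice of $p$ is immaterial. We have
$F=T_kK$, and the relations among the $\partial_i$ give
\begin{equation}
\label{Teq}
\partial_iT_r=\begin{cases}
T_r\partial_i & \text{if $i>r$},\\
\al T_{r+1} & \text{if $i=r$},\\
0 & \text{if $i=r-1$},\\
T_r\partial_{i+1} & \text{if $i<r-1$}.
\end{cases}
\end{equation}
Next, we use $H_p=H_r\prod_{i=p+1}^r(1-\al x_i)$ and the identity
\[
\partial_i\bigl((1-\al x_{i+1})G\bigr)=\al G+(1-\al x_i)\partial_iG
\]
to compute that
\begin{equation}
\label{Tbound}
(T_rG)(0)=\bigl((1+\al^{-1}\partial_{r-1})\cdots
(1+\al^{-1}\partial_p)G\bigr)(0)\leq\Omega(1/\al)\,G(0).
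\end{equation}
The inequality follows from Lemma \ref{eigen}.

We now recode a word with law $\PP_F$. When particle $k$ is at position
$r$, record the letter $r$ as a star, a letter $i>r$ as $i$, and a letter
$i<r-1$ as $i+1$. By (\ref{Teq}), the letter $r-1$ has probability zero.
The stars are the steps of particle $k$. The recorded integers describe
the motion of the other particles after particle $k$ has been deleted and
everything to its left has been shifted one place to the right.

By (\ref{Teq}) and (\ref{Tbound}), a given code of length $n$, consisting
of the integers $i_1,\ldots,i_m$ and $n-m$ stars in specified places, has
probability at most
\[
\Omega(1/\al)\Bigl(\frac{\al}{\al+\rho}\Bigr)^{n-m}
\Bigl(\frac{\rho}{\al+\rho}\Bigr)^m\,\PP_K(i_1,\ldots,i_m).
\]
Consider the process which at each step independently writes a star, with
probability $\al/(\al+\rho)$, or else the next letter of a word with law
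$\PP_K$. The law of the code is absolutely continuous with respect to the
law of this process. Since $F$ has rate $\al+\rho$, both assertions follow
from the law of large numbers.
\end{proof}

\begin{prop}
\label{speeds}
Let $K$ be a positive series of type $\Omega$, with $K(0)=1$ and
$\Omega'(0)>0$, which is symmetric in the $x_i$ with $i\leq b$. Suppose
that $\al_1>\cdots>\al_R>0$, that $\Omega(1/\al_R)<\infty$, that $k_R=b$,
and that $k_{i+1}-k_i\in\{0,1\}$ for all $i$. Then, for the series
$K\prod_iH_{k_i}(\al_i)$, the particles $b-R+1,\ldots,b$ have the speeds
$\al_1,\ldots,\al_R$, in an order which depends only on
$(k_1,\ldots,k_R)$.
\end{prop}
\begin{proof}
Multiply $K$ by the factors with $i=R,R-1,\ldots,1$ in turn. Lemma
\ref{insert} applies each time, because the $\al_i$ are strictly
decreasing and the $k_i$ are weakly increasing. Before the $i$-th factor
is used, the speeds are known for the particles in $(b-R+i,b]$. Since
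$b-R+i\leq k_i\leq b$, they are known afterwards for those in $[b-R+i,b]$.
\end{proof}

\section{Demazure exponentials}
\label{demsec}

\subsection{The series $D_\la$}

For $\la\in\R^q$, let $\la^+$ be its weakly decreasing rearrangement, and
let $u_\la\in S_q$ be the shortest permutation with
$\la_{u_\la(i)}=\la_i^+$ for all $i$. We write
$\la\cdot x:=\sum_i\la_ix_i$ and $|\la|:=\sum_i\la_i$. Inside a vector,
the symbol $c^N$ stands for $N$ entries equal to $c$.

\begin{defn}
The {\em Demazure exponential} of $\la$ is
$D_\la:=\partial_{u_\la}\exp(\la^+\cdot x)$.
\end{defn}

These series are the continuous analogues of the Demazure characters, and
their constant terms are the volume polynomials studied in \cite{PS}. If
$\la_i>\la_{i+1}$, then $D_{s_i\la}=\partial_iD_\la$. Adding $c$ to every
entry of $\la$ multiplies $D_\la$ by $e^{c(x_1+\cdots+x_q)}$.

\begin{lemma}
\label{volume}
Let $\Pi=\exp(\sum_k\be_k\sigma_k)$, where the sum is finite and all
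$\be_k\geq 0$. If $\be_k>0$ for every descent $k$ of $u$, then
$\partial_u\Pi(0)>0$. In particular, $D_\la(0)>0$.
\end{lemma}
\begin{proof}
If $u\neq 1$, choose $u'=s_ru$ with $\ell(u')<\ell(u)$. Every descent of
$u'$ is a descent of $u$, and $u=u'\cdot(i,j)$ for some $i<j$ with
$u(i)>u(j)$. Thus $u$ has a descent $k$ with $i\leq k<j$, and $\AS_u$
occurs in $\sigma_k\AS_{u'}$ by (S3). By induction, $\AS_u$ occurs in
$(\sum_k\be_k\sigma_k)^{\ell(u)}$. For the last claim, take
$\be_k=\la_k^+-\la_{k+1}^+$ for $1\leq k<q$. Then $\Pi$ and
$\exp(\la^+\cdot x)$ differ by a factor which is symmetric in
$x_1,\ldots,x_q$ and has constant term $1$.
\end{proof}

\subsection{An integral formula}

Given $0<\eta_1\leq\cdots\leq\eta_q$, let $P(\eta)$ be the polytope of
arrays $(\zeta^1,\ldots,\zeta^q)$, with $\zeta^k\in\R^k$, such that
\[
0\leq\zeta^k_1\leq\zeta^{k-1}_1\leq\zeta^k_2\leq\cdots\leq
\zeta^{k-1}_{k-1}\leq\zeta^k_k\leq\eta_k
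\]
for every $k$. We set $|\zeta^0|:=0$, and let $\Delta$ denote the
Vandermonde product.

\begin{prop}
\label{integral}
Suppose that $h>\mu_1\geq\cdots\geq\mu_q\geq c$ and $N\geq q$, and put
$\eta_k:=h-\mu_k$. Then $\ov{D}{}^{[q]}_{(\mu,c^N,h^N)}$ is the
expectation of
\[
\exp\sum_{k=1}^q\bigl(\mu_k+|\zeta^k|-|\zeta^{k-1}|\bigr)x_k
\]
with respect to the probability measure on $P(\eta)$ whose density is
proportional to
\begin{equation}
\label{density}
|\Delta(\zeta^q)|\,\prod_{i=1}^q(\zeta_i^q)^{N-q}\,(h-c-\zeta_i^q)^N.
\end{equation}
\end{prop}
\begin{proof}
After a translation we may assume that $h=0$, and we put $b:=-c$. For
$\zeta\in\R^k$ and $M\geq k$, define
\[
\Psi^M_\zeta(y_1,\ldots,y_M):=\frac{1}{\Delta(y)}\,
\det\bigl(1,y_j,\ldots,y_j^{M-k-1},
e^{-\zeta_1y_j},\ldots,e^{-\zeta_ky_j}\bigr)_{1\leq j\leq M}.
\]
The divided difference of the longest element of $S_M$ is
antisymmetrization followed by division by $\Delta$. The longest element
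of $S_{M+1}$ is $s_1\cdots s_M$ times that of $S_M$. Therefore
\begin{equation}
\label{up}
\partial_1\cdots\partial_M\bigl(\Psi^M_\zeta(x_1,\ldots,x_M)\,
e^{-\theta x_{M+1}}\bigr)=\Psi^{M+1}_{(\zeta,\theta)}(x_1,\ldots,x_{M+1}).
\end{equation}
Moreover, if $1\leq k\leq M$ and $0=\xi_0\leq\xi_1\leq\cdots\leq\xi_k$,
then
\begin{equation}
\label{down}
\Psi^{M+1}_{(\xi_1,\ldots,\xi_k)}(x,y_1,\ldots,y_M)=
\pm\int_{\xi_{i-1}\leq\zeta_i\leq\xi_i}
e^{(|\zeta|-|\xi|)x}\,\Psi^M_\zeta(y)\,d\zeta,
\end{equation}
where the sign depends only on $M$ and $k$. This is a form of the
classical branching rule for orbital integrals (compare \cite{B}). To
verify it, replace the functions $y^r$ in the determinant by $(y-x)^r$,
and factor $e^{-\xi_ix}$ out of $e^{-\xi_iy}$. Then take the differences
\[
e^{-\xi_i(y-x)}-e^{-\xi_{i-1}(y-x)}=
-(y-x)\int_{\xi_{i-1}}^{\xi_i}e^{-\zeta_i(y-x)}\,d\zeta_i.
\]
All the functions except the constant $1$ now vanish at $y=x$. Expanding
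the determinant there and cancelling $\prod_j(y_j-x)$ gives (\ref{down}).

We compute $D_{(\mu,c^N,h^N)}$ by starting from $(h^N,\mu,c^N)$ and moving
$\mu_1,\ldots,\mu_q$, one at a time, to the left of the block $h^N$. Each
move is an application of (\ref{up}) followed by (\ref{down}), with $M=N$.
Let $y$ denote the $N$ variables after $x_q$, and $z$ the next $N$. The
outcome is
\[
\pm\int_{P(\eta)}
\exp\Bigl(\sum_k(|\zeta^k|-|\zeta^{k-1}|-\eta_k)x_k\Bigr)\,
\Psi^N_{\zeta^q}(y)\,e^{-b|z|}\,d\zeta.
\]

It remains to apply the divided difference which exchanges the last two
blocks, and to set $y=z=0$. This operator commutes with multiplication by
$e^{b(|y|+|z|)}$, and the Schubert polynomial of the exchange is the Schur
polynomial $s_{(N^N)}(y)$. The factor $\Psi^N_{\zeta}(y)e^{-b|z|}$ is
therefore replaced by the coefficient of $s_{(N^N)}(y)$ in
$e^{b|y|}\Psi^N_\zeta(y)$. Up to sign, this is the determinant of the
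Taylor coefficients, in degrees $N,\ldots,2N-1$, of the functions
$y^re^{by}$ for $0\leq r<N-q$ and $e^{(b-\zeta_i)y}$ for $1\leq i\leq q$.
The coefficient of $y^n$ in $y^re^{\tau y}$ is $(d/d\tau)^r\tau^n/n!$. We
thus have a confluent case of the identity
$\det(\tau_i^{N+j-1})=\pm\Delta(\tau)\prod_i\tau_i^N$, in which $N-q$ of
the $\tau_i$ merge at $b$ and the others are the $b-\zeta_i$. The
determinant is accordingly
$\Delta(\zeta)\prod_i\zeta_i^{N-q}(b-\zeta_i)^N$ times a nonzero constant
which does not depend on $\zeta$. Dividing by the constant term finishes
the proof.
\end{proof}

\subsection{A limit theorem}

\begin{prop}
\label{limit}
Let $c<h$, and suppose that each entry of $\la\in\R^q$ either lies in
$[c,(c+h)/2]$ or is greater than $h$. Let $\la'$ be obtained by adding
$(h-c)/2$ to the entries of the first kind. Then
\[
\lim_{N\to\infty}\ov{D}{}^{[q]}_{(\la,c^N,h^N)}=\ov{D}_{\la'}.
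\]
The convergence is uniform on every compact set of such triples
$(\la,c,h)$ on which the relative order of $\la_1,\ldots,\la_q,h$,
including ties, is constant.
\end{prop}
\begin{proof}
Assume first that $\la$ is weakly decreasing and that all of its entries
are of the first kind. Apply Proposition \ref{integral}, and divide the
variables $\zeta^k_i$ by $h-c$. The rescaled polytope lies between
$P(\frac12,\ldots,\frac12)$ and $P(1,\ldots,1)$, and the density becomes
proportional to
\[
|\Delta(\zeta^q)|\prod_i(1-\zeta^q_i)^q\cdot
\prod_i\bigl(\zeta_i^q(1-\zeta_i^q)\bigr)^{N-q}.
\]
On $P(1,\ldots,1)$, the function $\prod_i\zeta_i^q(1-\zeta_i^q)$ attains
its maximum only at the array with all entries $\frac12$, by the
interlacing inequalities. Every neighborhood of this array meets
$P(\frac12,\ldots,\frac12)$ in a set of positive volume. The mass outside
such a neighborhood therefore tends to zero, at a rate which is
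independent of $\la$, $c$, and $h$. In the original scale, the bounded
random variables $|\zeta^k|-|\zeta^{k-1}|$ tend to $(h-c)/2$ in
probability, which proves the assertion in this case.

If $\la$ is weakly decreasing and has entries greater than $h$, then these
come first, and contribute the same exponential factor to both sides. For
general $\la$, we have
$D_{(\la,c^N,h^N)}=\partial_{u_\la}D_{(\la^+,c^N,h^N)}$, and
$\partial_{u_\la}$ commutes with truncation at $q$. The entries of $\la'$
are in the same relative order as those of $\la$, so $u_{\la'}=u_\la$. The
result follows, because $D_{\la'}(0)$ is positive and depends continuously
on the parameters.
\end{proof}

\begin{remark}
\label{amplify}
Suppose that Proposition \ref{limit} is used $r$ times, for pairs of
blocks with the same $c$ and with rapidly increasing values
$h_1,\ldots,h_r$. An entry $p$ which is of the first kind each time then
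becomes
\[
p+\frac12\sum_{l=1}^r(h_l-c).
\]
Thus a change of $\delta$ in $c$ produces a change of $-r\delta/2$. This
is the amplification mentioned in the introduction.
\end{remark}

\section{The proof of Theorem \ref{mainthm}}
\label{proofsec}

\subsection{A linear recursion}

The construction proceeds in stages. Let $d_j:=\lceil j/16\rceil$ for
$j\geq 0$. Stage $j\geq 1$ uses numbers $y^j_1,\ldots,y^j_{d_j}$, which
depend on $t\in Q$, and a list of constants
\begin{equation}
\label{list}
p^j_1,\ h^j_1,\ldots,h^j_{16},\ \ p^j_2,\ h^j_{17},\ldots,h^j_{32},\ \
\ldots,\ \ p^j_{d_j},\ h^j_{16d_j-15},\ldots,h^j_{16d_j}.
\end{equation}
We put $c^j_l:=y^j_{\lceil l/16\rceil}$, and omit the superscript $j$ when
it is clear from the context.

\begin{lemma}
\label{recursion}
There are lists {\em (\ref{list})}, constants $1=\ga_0>\ga_1>\cdots$
tending to $0$, and continuous functions $y^j_i:Q\to\R$, with the
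following properties for all $j\geq 1$ and $t\in Q$.

{\em (a)} We have $0<y^j_{d_j}<\cdots<y^j_1<\ga_j$, and the list
{\em (\ref{list})} is strictly increasing and contained in
$(\ga_j,\ga_{j-1})$.

{\em (b)} The term which precedes $h^j_l$ in {\em (\ref{list})} is less
than $(c^j_l+h^j_l)/2$.

{\em (c)} For $1\leq i\leq d_{j-1}$, we have
\[
y^{j-1}_{d_{j-1}+1-i}=p^j_i+\frac12\sum_{l>16(i-1)}(h^j_l-c^j_l).
\]

{\em (d)} The vector $y^j(t)$ determines $t_1,\ldots,t_{d_j}$.
\end{lemma}
\begin{proof}
Let $\kappa_j:=4^{-j}$, and write $d$ for $d_j$. We begin with $t=0$. The
numbers of stage $j$ are defined, up to a common translation, by
\[
y_i-y_{i+1}=17\kappa_{j+1},\ \ \ p_1=y_1+9\kappa_j,\ \ \
p_{i+1}=h_{16i}+\kappa_j,
\]
and by requiring that $(c_l+h_l)/2$ exceed the term which precedes $h_l$
by $\kappa_j$. Thus $h_l$ exceeds that term by $(h_l-c_l)/2+\kappa_j$.
Summing the increments of the list, we find that the right hand side of
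(c) equals
\[
h_{16d}-\bigl(17(d-i)+16\bigr)\kappa_j.
\]
These numbers are spaced $17\kappa_j$ apart, as are the $y^{j-1}_i$. For
each $j\geq 2$ there is therefore a unique translation of stage $j$ for
which (c) holds. Since $d_j-d_{j-1}\leq 1$, we then have
\[
y_1^j<y_1^{j-1}<h^j_{16d}\leq y_1^{j-1}+33\kappa_j.
\]
Set $\ga_j:=y_1^j+34\kappa_{j+1}$ for $j\geq 1$. Then $\ga_j<p_1^j$, and
$h^j_{16d}<\ga_{j-1}$ when $j\geq 2$.

We have $h_{l+1}-y_d\leq 2(h_l-y_d+2\kappa_j)$ and $h_1-y_d=O(d\kappa_j)$.
As $16d\leq j+15$, it follows that $h_{16d}-y_d=O(j2^{-j})$. Hence the
sequence $y_1^j$ decreases to a finite limit. We translate all the stages
together so that this limit is $0$.

For general $t$, let $y^j_i(t):=y_i^j(0)+\delta^j_i$, and put
$S^j_i:=\delta^j_i+\cdots+\delta^j_{d_j}$. Define the $\delta^j_i$
recursively by the equations
\[
S^j_i=-\tfrac18\,\delta^{j-1}_{d_{j-1}+1-i} \ \ \text{for} \ i\leq d_{j-1},
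\ \ \ \text{and} \ \ \
S^j_{d_j}=\tfrac12\,t_{d_j}\kappa_j \ \ \text{if} \ d_j>d_{j-1}.
\]
The first equation says that (c) remains true, and the two together imply
(d). By induction we have $|S^j_i|\leq\kappa_j/2$ and
$|\delta^j_i|\leq\kappa_j$. These bounds preserve (b), the order of the
$y^j_i$, and the inequality $y_1^j<\ga_j$. Property (c) shows that
$y_i^j(t)>p_1^{j+1}>0$. Finally, we multiply all the numbers by a small
positive constant, so that $h^1_{16}<1$, and set $\ga_0:=1$.
\end{proof}

\subsection{One stage of the construction}
\label{stage}

At stage $j$ we will choose positive integers $N_1,\ldots,N_r$, where
$r:=16d_j$. They determine the weakly decreasing vector
\[
Y^j:=(c_1^{N_1},\ldots,c_r^{N_r}),
\]
and we take $Y^0$ to be empty. Let $Z^j$ be obtained from $Y^{j-1}$ by
replacing each entry $y^{j-1}_{d_{j-1}+1-i}$ with the constant $p^j_i$,
and define
\[
\nu^j:=(Z^j,\,c_1^{N_1},h_1^{N_1},\,\ldots,\,c_r^{N_r},h_r^{N_r}).
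\]
Starting from $b_0=q_0=0$, we determine integers $q_j$ and $b_j$ by
indexing the entries of $\nu^j$ by $b_{j-1}+1,\ldots,q_j$, and those of
$Y^j$ by $b_j+1,\ldots,q_j$. The expressions $D_{\nu^j}$,
$u_j:=u_{\nu^j}$, and $Y^j\cdot x$ refer to these indices. Observe that
$Z^j$ occupies the same positions as $Y^{j-1}$, that $q_j\to\infty$, and
that $u_j$ does not depend on $t$.

\begin{lemma}
\label{blocks}
For any $\ep>0$, the integers $N_1,\ldots,N_r$ can be chosen so that the
distance from $\ov{D}{}^{[q_{j-1}]}_{\nu^j}$ to $\exp(Y^{j-1}\cdot x)$ is
at most $\ep$, for all $t\in Q$.
\end{lemma}
\begin{proof}
For $0\leq l\leq r$, and for $s$ among the $y_i$, $p_i$, and $h_k$ of
stage $j$, put
\[
\phi_l(s):=s+\frac12\sum_{k>l,\ h_k>s}(h_k-c_k).
\]
By Lemma \ref{recursion}(b), the increment of the list (\ref{list}) at
$h_k$ is greater than $(h_k-c_k)/2$. Hence $\phi_l$ is strictly
increasing. On the numbers $s\leq h_l$, it is a translation. Let $\nu_l$
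be the result of applying $\phi_l$ to the entries of
$(Z^j,c_1^{N_1},h_1^{N_1},\ldots,c_l^{N_l},h_l^{N_l})$. Then
$\nu_r=\nu^j$, while $\nu_0=Y^{j-1}$ by Lemma \ref{recursion}(c).

For $l\geq 1$, write $\nu_l=(\la,c^{N_l},h^{N_l})$, where $c=\phi_l(c_l)$
and $h=\phi_l(h_l)$. Parts (a) and (b) of Lemma \ref{recursion} show that
Proposition \ref{limit} applies, uniformly in $t$, and we have
$\la'=\nu_{l-1}$. We now choose $N_1,\ldots,N_r$ in this order, with an
error of at most $\ep/r$ each time.
\end{proof}

For $j\geq 0$, consider the positive series
\[
L_j:=\exp(\ga_j\sigma_{b_j}+Y^j\cdot x).
\]
By Lemma \ref{recursion}(a), we have $(\nu^j)^+=(\pi^j,Y^j)$, where
$\pi^j$ is a constant vector with entries in $(\ga_j,\ga_{j-1})$. Let
$\be_{b_{j-1}},\ldots,\be_{b_j}\geq 0$ be the successive differences of the
weakly decreasing sequence $(\ga_{j-1},\pi^j,\ga_j)$, and set
$\Pi_j:=\exp(\sum_k\be_k\sigma_k)$. Then
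\begin{equation}
\label{Pieq}
\partial_{u_j}(\Pi_jL_j)=\exp(\ga_{j-1}\sigma_{b_{j-1}})\,D_{\nu^j}.
\end{equation}
The entries of $Y^j$ appear in $\nu^j$ in weakly decreasing order. It
follows that every descent $k$ of $u_j$ satisfies $k\leq b_j$ and
$\be_k>0$, and Lemma \ref{volume} gives $\partial_{u_j}\Pi_j(0)>0$.

We now replace $\Pi_j$ by a finite product
\[
\Phi_j:=\prod_{R_{j-1}<i\leq R_j}H_{k_i}(\al_i),
\]
where $R_0:=0$, which is independent of $t$ and subject to three
conditions.
\begin{itemize}
\item[(i)] We have $\al_1>\cdots>\al_{R_j}>0$, and the $\al_i$ which occur
in $\Phi_j$ have sum $\ga_{j-1}-\ga_j$.
\item[(ii)] The $k_i$ which occur in $\Phi_j$ increase weakly from
$b_{j-1}$ to $b_j$, and take every value in between.
\item[(iii)] We have $R_j\geq b_j+j$ and $\partial_{u_j}\Phi_j(0)>0$.
\end{itemize}
Such products can be found arbitrarily close to $\Pi_j$. Indeed, take a
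large number $n$ of factors, with distinct $\al_i$ which have the required
sum and equal $(\ga_{j-1}-\ga_j)/n+O(n^{-2})$. Choose the $k_i$ as in
(ii), in such a way that $\sum_{i\,:\,k_i=k}\al_i\to\be_k$ for each $k$ as
$n\to\infty$. Taking logarithms shows that $\Phi_j\to\Pi_j$, and (i) and
(iii) hold for large $n$.

For a positive series $K$ with $K(0)=1$, define
\[
\Gamma_jK:=\ov{\partial_{u_j}(\Phi_jK)}.
\]
The denominator here is at least $\partial_{u_j}\Phi_j(0)$, because $K-1$
is positive. The map $\Gamma_j$ is continuous, is independent of $t$, and
commutes with truncation at any $q\geq q_j$. Lemma \ref{blocks}, equation
(\ref{Pieq}), and the compactness of $Q$ now give the following result.

\begin{prop}
\label{onestage}
Given the earlier stages and any $\ep>0$, stage $j$ can be chosen so that
$\dist\bigl((\Gamma_jL_j)^{[q_{j-1}]},L_{j-1}\bigr)\leq\ep$ for all
$t\in Q$.
\end{prop}

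The series $\Phi_j$ involves only the variables $x_i$ with $i\leq b_j$,
and these are fixed by $u_{j+1},u_{j+2},\ldots$. For $m<n$ we therefore
have
\begin{equation}
\label{compose}
\Gamma_{m+1}\cdots\Gamma_nK=\ov{\partial_u(\Phi_{m+1}\cdots\Phi_nK)},
\ \ \ \text{where} \ \ u=u_{m+1}\cdots u_n.
\end{equation}

\subsection{Proof of Theorem \ref{mainthm}}

For $0\leq m\leq n$, set $K_{m,n}(t):=\Gamma_{m+1}\cdots\Gamma_nL_n$. This
series depends continuously on $t$. It is positive, and equals
$\prod_{i\leq b_m}\Omega_{m,n}(x_i)$ times a series in the other
variables, where
\[
\Omega_{m,n}(z):=e^{\ga_nz}\prod_{R_m<i\leq R_n}(1-\al_iz)^{-1}.
\]
In particular, it is harmonic of rate $\ga_m$.

\medskip
\noindent
{\bf Step 1.} The choice of the stages.

\medskip
Choose stage $1$ in any way, and suppose that stages $1,\ldots,n$ have
been chosen. By Proposition \ref{ergodic}, the series
$\Phi_1\cdots\Phi_nL_n$ is ergodic. Equation (\ref{compose}) and Lemma
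\ref{condition}(b) show that $K_{0,n}(t)$ is an ergodic element of
$\cH_{q_n}$, and that it determines $L_n$. By Lemma \ref{recursion}(d), it
determines $t_1,\ldots,t_{d_n}$. We may therefore choose $\ep_n>0$, with
$\ep_n\leq\ep_{n-1}/2$ if $n>1$, so that the following two statements
hold.
\begin{itemize}
\item[(A)] If $|t_i-t_i'|\geq 1/n$ for some $i\leq d_n$, then
$\dist(K_{0,n}(t),K_{0,n}(t'))>4\ep_n$.
\item[(B)] If $F$, $G$, and $F-G$ lie in $\cH_{q_n}$, and
$\dist(F,K_{0,n}(t))\leq 2\ep_n$ for some $t$, then
$\dist(G,G(0)F)\leq 1/n$.
\end{itemize}
For (A) we use the compactness of $Q$. If (B) failed for arbitrarily small
$\ep_n$, then the compactness of $Q$ and $\cH_{q_n}$ would express some
$K_{0,n}(t)$ as a sum of two harmonic series which are not multiples of
it, contrary to ergodicity.

For $m\leq n$, the truncation $K_{m,n+1}^{[q_n]}$ is the image of
$(\Gamma_{n+1}L_{n+1})^{[q_n]}$ under the continuous map
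$\Gamma_{m+1}\cdots\Gamma_n$. By Proposition \ref{onestage} and the
compactness of $Q$, we can choose stage $n+1$ so that
\[
\dist\bigl(K_{m,n+1}(t)^{[q_n]},K_{m,n}(t)\bigr)\leq\ep_n
\ \ \ \text{for all $m\leq n$ and $t\in Q$}.
\]
This completes the induction. As $n\to\infty$, each coefficient of
$K_{m,n}(t)$ converges uniformly in $t$. The limit $K_m(t)$ is continuous
in $t$, and for $n\geq\max(m,1)$ we have
\begin{equation}
\label{close}
\dist\bigl(K_m(t)^{[q_n]},K_{m,n}(t)\bigr)\leq 2\ep_n.
\end{equation}

\medskip
\noindent
{\bf Step 2.} The limits are harmonic.

\medskip
Fix $m$ and $t$, let $f_n$ be the coefficient function of $K_{m,n}$, and
put $f(w):=\lim_nf_n(w)=\partial_wK_m(0)$. We must check that no mass
escapes from the equation
\begin{equation}
\label{harmeq}
\sum_l(U_lf_n)(w)=\ga_mf_n(w).
\end{equation}
By symmetry, the terms vanish for all $l$ below a bound which depends only
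on $w$. To control the terms with large $l$, fix $s>m$, let
$u:=u_{m+1}\cdots u_s$, and consider the linear functional
\[
\Lambda(K):=\bigl(\partial_w\partial_u(\Phi_{m+1}\cdots\Phi_sK)\bigr)(0).
\]
By the Leibniz rule, $\Lambda(K)$ is a finite sum
$\sum_v\Lambda_v\,\partial_vK(0)$, and here
$\Lambda_v=\Lambda(\AS_v)\geq 0$. Choose $J>q_s$ so large that
$\partial_l$ commutes with $\partial_w$, $\partial_u$, and all of these
$\partial_v$, for every $l\geq J$. If $K$ is harmonic of rate $\ga_s$,
then
\[
\sum_{l\geq J}\Lambda(\partial_lK)=
\sum_v\Lambda_v\sum_{l\geq J}\partial_l\partial_vK(0)\leq\ga_s\Lambda(K).
\]
Taking $K=K_{s,n}$ and using (\ref{compose}), we obtain
$\sum_{l\geq J}(U_lf_n)(w)\leq\ga_sf_n(w)$ for all $n\geq s$. Since
$\ga_s\to 0$, we may pass to the limit in (\ref{harmeq}), and so
$V_1f=\ga_mf$.

The law of any fixed number of initial letters under $\PP_{K_{m,n}}$ thus
converges pointwise to a probability distribution, and hence converges in
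total variation. By the description of the coefficients in
\S \ref{harm}, we have $K_m=\sum_wf(w)\AS_w$. We conclude that $K_m$ is
positive, is symmetric in the $x_i$ with $i\leq b_m$, and has type
\[
\lim_n\Omega_{m,n}(z)=\prod_{i>R_m}(1-\al_iz)^{-1}.
\]
Let $F_t:=K_0(t)$ and $\PP_t:=\PP_{F_t}$. The map $t\mapsto\PP_t$ is
continuous, and it is injective by (A) and (\ref{close}), since
$d_n\to\infty$.

\medskip
\noindent
{\bf Step 3.} Ergodicity.

\medskip
Suppose that $G$ and $F_t-G$ are harmonic of rate $1$. Their coefficient
functions, like that of $F_t$, vanish on all permutations with a negative
descent. Both series are therefore symmetric in the $x_i$ with $i\leq 0$,
and their truncations at $q_n$ lie in $\cH_{q_n}$. By (B) and
(\ref{close}), we have
\[
\dist\bigl(G^{[q_n]},G(0)F_t^{[q_n]}\bigr)\leq 1/n
\]
for every $n$. Hence $G=G(0)F_t$, and $\PP_t$ is ergodic.

\medskip
\noindent
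{\bf Step 4.} The speeds.

\medskip
Fix $m\geq 1$, and let $u:=u_1\cdots u_m$. By continuity and
(\ref{compose}),
\[
F_t=\Gamma_1\cdots\Gamma_mK_m(t)=\ov{\partial_u(\Phi_1\cdots\Phi_mK_m(t))}.
\]
Step 2 and conditions (i) and (ii) allow us to apply Proposition
\ref{speeds} to $K_m(t)$. Together with Lemma \ref{condition}(a), it shows
that the particles $u(i)$ with $b_m-R_m<i\leq b_m$ have the speeds
$\al_1,\ldots,\al_{R_m}$ for $F_t$, in an order which does not depend on
$t$.

The permutation $u$ moves only integers in $[1,q_m]$. Moreover, $u_m$
sends $(b_m,q_m]$ to the positions of the entries $c_l$ in $\nu^m$. These
positions are greater than $q_{m-1}$, so they are fixed by
$u_1,\ldots,u_{m-1}$. By (iii), the particles whose speeds we have found
therefore include all those in $(-m,q_{m-1}]$. Letting $m\to\infty$, we
see that every particle $i$ has a speed $v_i$ which is independent of $t$,
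and that $(v_i)_{i\in\Z}$ is a rearrangement of $\al_1>\al_2>\cdots$.
Finally, (i) gives $\sum_i\al_i=\ga_0=1$. The theorem is proved. \qed

\subsection{The frequencies of sets of inversions}

In a distributive lattice each step of a path adds an element of the
underlying poset, and frequencies are attached to sets of such elements.
In the weak order each step adds an inversion. The next result shows that
no frequency defined in this way distinguishes the measures $\PP_t$.

\begin{cor}
\label{freqcor}
Let $I_n:=\{(i,j)\in\Z^2\ |\ i<j\leq i+v_in\}$. For every $t\in Q$, the
symmetric difference of $\Inv(w_n)$ and $I_n$ has $o(n)$ elements,
$\PP_t$-almost surely.
\end{cor}
\begin{proof}
Fix $i$, and let $J_n:=\{j\ |\ (i,j)\in\Inv(w_n)\}$ and $m:=\#J_n$. The
difference $m-(w_n(i)-i)$ counts the particles which have overtaken $i$.
These have speeds greater than $v_i$, so their number is bounded, and
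$m=v_in+o(n)$. If $s$ elements of $J_n$ exceed $i+m$, then $s$ integers in
$(i,i+m]$ are missing from $J_n$. Each of the latter forms an inversion of
$w_n$ with each of the former, so $s^2\leq n$. Thus $\Inv(w_n)$ and $I_n$
differ in only $o(n)$ pairs with first coordinate $i$.

Let $S\subset\Z$ be finite. Since $\#\Inv(w_n)=n$, each of the two sets
contains at most $(1-\sum_{i\in S}v_i)\,n+o(n)$ pairs with first
coordinate outside $S$. The result follows on letting $S$ exhaust $\Z$.
\end{proof}

\subsection{Permutations of the positive integers}

We close by indicating the limits of the method. Theorem \ref{mainthm}
rules out a classification by frequencies, but it does not list all the
ergodic central measures, and we do not know which sequences of speeds
belong to only one of them. The construction also uses both ends of $\Z$:
the blocks of \S \ref{stage} lie to the right of the origin, while the
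additional particles supplied by the products $\Phi_j$ start to its left.
It therefore leaves open whether the speeds determine an ergodic central
measure for the subgroup of $W$ which permutes the positive integers.

\end{document}
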